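\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}
\usepackage[utf8]{inputenc}
\newtheorem{result}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Codim}{Codim}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\OO}{\mathcal{O}}

\title{On degenerations to indecomposable modules and the growth of tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Skowro\'nski and Zwara, a finite dimensional algebra is tame if none of its indecomposable modules is a proper degeneration. We prove that it is even of polynomial growth. In particular, this holds for every algebra whose degenerations are all given by short exact sequences. More precisely, if an algebra is not of polynomial growth, then among its indecomposables of dimension at most $d$ there are end points of chains of degenerations whose length is linear in $d$, and of degenerations whose codimension is quadratic in $d$. On the way we show that a tame algebra has only polynomially many one-parameter families whose general members have no extensions with each other.
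\end{abstract}

\section*{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$. The $A$-module structures on $k^d$ form an affine variety $\Mod_A^d$, and the orbits of $GL_d$ on it are the isomorphism classes. One writes $M\leq_{deg}N$ if the orbit of $N$ is contained in the closure of the orbit of $M$. The middle term of an exact sequence degenerates to the direct sum of the end terms, and these special degenerations generate a partial order $\leq_{ext}$. The two orders agree for Dynkin and extended Dynkin quivers \cite{Bongartz,ZwaraTame}. They do not agree in general. An indecomposable module is never a proper degeneration in the sense of $\leq_{ext}$, whereas Riedtmann \cite{Riedtmann} found a proper degeneration to an indecomposable over a representation-finite algebra.

So one would like to know what the equality of the two orders, or more generally the scarcity of degenerations to indecomposables, says about the representation type. The basic results are due to Skowro\'nski and Zwara \cite{SZ}. They proved that $A$ is tame if the chains of degenerations between indecomposables have bounded length, and that a strongly simply connected algebra has such a bound iff it is of polynomial growth. The second result uses the structure theory of strongly simply connected algebras \cite{Skowronski}, which has no counterpart in general. For an arbitrary algebra, to our knowledge, nothing beyond tameness was known even when $\leq_{ext}$ and $\leq_{deg}$ coincide. The following theorem closes this gap.

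\begin{result}\label{main}
Suppose that $A$ is not tame of polynomial growth. Then there is a constant $\gamma>0$ such that the following holds for all large $d$.
\begin{enumerate}[a)]
\item There is a chain $M_0<_{deg}M_1<_{deg}\dots<_{deg}M_l$ of length $l\geq\gamma d$ such that $M_l$ is indecomposable of dimension at most $d$.
\item There is a degeneration $M<_{deg}N$ of codimension at least $\gamma d^2$ such that $N$ is indecomposable of dimension at most $d$.
\end{enumerate}
\end{result}

The order of magnitude in b) is the largest possible, since an orbit has dimension at most $d^2$.

\begin{cor}
If the chains of degenerations ending in an indecomposable have bounded length, then $A$ is tame of polynomial growth. This applies in particular if $\leq_{ext}$ and $\leq_{deg}$ coincide.
\end{cor}

Our chains may pass through decomposable modules. Thus we do not decide whether the weaker hypothesis of \cite{SZ} also forces polynomial growth; see section \ref{open}.

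The link between degenerations and growth is provided by extensions within a one-parameter family $(M_\lambda)$. We call the family \emph{selforthogonal} if $\Ext^1(M_\lambda,M_\mu)=0$ for general $\lambda,\mu$. The precise definitions are in section \ref{basics}.

\begin{result}\label{count}
Let $A$ be tame. The number of inequivalent selforthogonal families of $m$-dimensional modules is bounded by a polynomial in $m$. If all families are selforthogonal, then $A$ is of polynomial growth.
\end{result}

The model for this theorem is the fact that the generically $\tau$-reduced components of module varieties are determined by the terms of a projective presentation \cite{Plamondon}; for tame algebras see \cite{GLS}. That argument only reaches families of bricks. We replace the projective presentations by resolutions with two terms relative to a suitable generator. Such resolutions exist by the recent theorem of Chen, Chen, Wen and Xia \cite{CCWX} that tame algebras have representation dimension at most three. We need less, and section \ref{resolutions} contains a direct proof of what we need, so that our results do not depend on that preprint.

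Theorem \ref{count} is proved in section \ref{counting}. In section \ref{tubes} we construct degenerations to the modules in the tubes of a family that is not selforthogonal, and we deduce theorem \ref{main}. Section \ref{remarks} collects some complements.

\section{Basic facts and notations}\label{basics}

The characteristic of $k$ is arbitrary. Modules are left modules, of finite dimension unless the context says otherwise. For Auslander--Reiten theory and the lemma of Harada and Sai we refer to \cite{ARS}. We put $[X,Y]=\dim\Hom(X,Y)$ and $[X,Y]^1=\dim\Ext^1(X,Y)$, and we write $\leq$ for $\leq_{deg}$. The codimension of a degeneration $M\leq N$ is $\Codim(N,M)=[N,N]-[M,M]$.

The middle term of an extension $\zeta\in\Ext^1(Y,X)$ is denoted by $E_\zeta$. For each $v\in\End(X)$ we have
\begin{equation}\label{push}
E_\zeta\leq E_{v_*\zeta}.
\end{equation}
Indeed, $v+c$ is invertible for almost all $c\in k$, so that $(v+c)_*\zeta$ has middle term $E_\zeta$, and we let $c$ tend to $0$. This is a special case of Riedtmann's construction in \cite{Riedtmann}.

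Let $N$ be an indecomposable with $\tau N\simeq N$, and let $\sHom$ denote homomorphisms modulo those that factor through a projective. The Auslander--Reiten formula gives a perfect pairing
\[
\langle-,-\rangle:\Ext^1(Y,N)\times\sHom(N,Y)\longrightarrow k
\]
which is natural in $Y$. In particular $\langle\zeta,f\rangle=0$ if $f$ factors through $E_\zeta\to Y$. For $u\in\End(N)$ we define $u\zeta$ by $\langle u\zeta,f\rangle=\langle\zeta,fu\rangle$. This makes $\Ext^1(Y,N)$ a left $\End(N)$-module. By naturality in $N$ we have $u\zeta=v_*\zeta$, where $v$ corresponds to $u$ under $\tau$. Hence
\begin{equation}\label{act}
E_\zeta\leq E_{u\zeta}\qquad\mbox{for all }u\in\End(N).
\end{equation}

The algebra $A$ is \emph{tame} if for each $d$ almost all indecomposables of dimension $d$ are isomorphic to fibres $F\otimes_RR/(t-\lambda)$ of finitely many $A$-$R$-bimodules $F$. Here $R=k[t,f^{-1}]$ for some non-zero polynomial $f$, and $F$ is free of finite rank over $R$. The least number of bimodules needed is $\mu_A(d)$, and $A$ is of \emph{polynomial growth} if $\mu_A$ is bounded by a polynomial. Quotients of tame algebras are tame. If $A$ is not tame, it is \emph{wild} \cite{Drozd,CB88}: there is an $A$-$k\langle x,y\rangle$-bimodule, free of finite rank on the right, whose tensor functor preserves indecomposability and non-isomorphy.

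We use tameness through the following parameter count, which goes back to de la Pe\~na \cite{Pena}.

\begin{lemma}\label{param}
Let $A$ be tame and let $\varphi:\mathcal V\to\Mod_A^d$ be a morphism from an irreducible variety. Then some orbit has a non-empty inverse image of dimension at least $\dim\mathcal V-d$.
\end{lemma}

\begin{proof}
There are finitely many morphisms $\psi:C\to\Mod_A^d$, with $C$ a product of at most $d$ curves, whose images together meet all orbits. For one of them the constructible set $\{(v,c)\mid\varphi(v)\simeq\psi(c)\}$ has dense image in $\mathcal V$. Its dimension is at least $\dim\mathcal V$, so one of its fibres over $C$ has the required dimension.
\end{proof}

For a bimodule $F$ as above we put
\[
M_\lambda[n]=F\otimes_RR/(t-\lambda)^n,\qquad M_\lambda=M_\lambda[1],\qquad G=F\otimes_Rk(t),
\]
where $f(\lambda)\neq0$. We call $F$ a \emph{family} if the $A$-module $G$ is indecomposable and if, on finite dimensional $R$-modules, the functor $F\otimes_R-$ preserves indecomposability, non-isomorphy and almost split sequences. Then $G$ has finite endolength, so $\End_A(G)$ is a local ring with nilpotent radical \cite[section 4]{CB91}. The modules $M_\lambda[n]$ form a homogeneous tube with almost split sequences
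\begin{equation}\label{mesh}
0\to M_\lambda[n]\to M_\lambda[n+1]\oplus M_\lambda[n-1]\to M_\lambda[n]\to0 .
\end{equation}

\begin{theorem}[Crawley-Boevey {\cite[4.4 and 5.4]{CB91}}]\label{CB}
Let $A$ be tame. For each $d$ there are finitely many families such that almost all indecomposables of dimension $d$ are isomorphic to some $M_\lambda[n]$ from one of them.
\end{theorem}

Two families are \emph{equivalent} if infinitely many members $M_\lambda$ of the first are isomorphic to members of the second. Since isomorphy is a constructible relation, this then holds for almost all $\lambda$. A family is \emph{selforthogonal} if $\Ext^1(M_\lambda,M_\mu)=0$ for one pair $(\lambda,\mu)$. By upper semicontinuity, this then holds for a dense open set of pairs.

\section{Resolutions with two terms}\label{resolutions}

Let $T$ be a generator, i.e.\ $A\in\add T$. A map $T'\to X$ with $T'\in\add T$ is an \emph{approximation} if every map $T\to X$ factors through it. Approximations are surjective, and the evaluation map $T^{[T,X]}\to X$ is an example. By Schanuel's argument, the kernels of two approximations of $X$ agree up to summands in $\add T$. We call $T$ \emph{good} if there is one module $K$ such that all kernels of approximations lie in $\add K$. It is enough to check this on one approximation of each indecomposable.

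\begin{proposition}\label{good}
Every tame algebra has a good generator.
\end{proposition}

By \cite{CCWX} one can even achieve $K=T$. Our proof is an induction on $\dim A$. It uses subspace problems attached to a minimal ideal, in the spirit of \cite{GNRSV}.

\subsection{Adding a summand to a good generator}

All functors in this section are covariant and $k$-linear, and they take modules to finite dimensional vector spaces.

\begin{definition}
A functor $\Theta$ is \emph{narrow} if $\dim\Theta(X)\leq4$ for all indecomposables $X$ and if no subquotient of $\Theta$ is a direct sum of five non-zero functors.
\end{definition}

Clearly, quotients of narrow functors are narrow.

\begin{lemma}\label{enlarge}
Let $T$ be a good generator and $Z$ a module. Let $Q(X)$ be the quotient of $\Hom(Z,X)$ by the maps that factor through $\add T$. If $Q$ is narrow, then $T\oplus Z$ is good.
\end{lemma}

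\begin{proof}
Choose $K$ as in the definition, and put $\Gamma=\End(K)$ and $\mathcal E=\Ext^1(Z,K)$. Let $\mathcal C$ be the category of pairs $(V,U)$, where $V$ is a finite dimensional vector space and $U$ is a $\Gamma$-submodule of
\[
\Hom_k(V,\mathcal E)=\Ext^1(Z\otimes V,K).
\]
A morphism $(V,U)\to(V',U')$ is a linear map $\phi:V\to V'$ with $U'\phi\subseteq U$. We can view $(V,U)$ as the module $U\to\mathcal E\otimes V^*$ over a triangular matrix algebra. Thus $\mathcal C^{op}$ is a full subcategory of a module category, closed under direct summands, and $(V,U)$ has dimension at most $(1+\dim\mathcal E)\dim V$.

Let $X$ be a module. Each $\xi\in\Ext^1(X,K)$ that is killed by all maps $T\to X$ defines a linear map $Q(X)\to\mathcal E$, $z\mapsto z^*\xi$. These linear maps form a $\Gamma$-submodule $U_X$, and $\Phi X=(Q(X),U_X)$ defines an additive functor to $\mathcal C$. Let $\mathcal Y$ be the set of isomorphism classes of indecomposable summands of the objects $\Phi X$. Their spaces $V$ are non-zero and of dimension at most $4$.

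We claim that $\mathcal Y$ is finite. By the lemma of Harada and Sai, the radical $\mathcal J$ of $\add\mathcal Y$ is nilpotent. Filter the functor $\mathsf V:(V,U)\mapsto V$ on $\add\mathcal Y$ by the subfunctors $\mathcal J^j\mathsf V$. If $\mathcal Y$ is infinite, one of the finitely many layers $S=\mathcal J^j\mathsf V/\mathcal J^{j+1}\mathsf V$ is non-zero on five objects of $\mathcal Y$. Since $\mathcal J$ annihilates $S$, we have $S=\bigoplus_{Y\in\mathcal Y}S_Y$, where $S_Y$ vanishes on all indecomposables except $Y$. If $S_Y\neq0$, then $S_Y\Phi\neq0$. So the subquotient $S\Phi$ of $Q=\mathsf V\Phi$ has five non-zero direct summands, which is impossible.

For $Y=(V,U)\in\mathcal Y$, a basis of $U$ defines a universal extension $\eta_Y$ in $\Ext^1(Z\otimes V,K^{\dim U})$. Let $N_Y$ be its middle term. Now take any $X$ and an exact sequence
\[
\epsilon:\quad0\to K_X\to T_X\to X\to0
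\]
given by an approximation. A linear section of $\Hom(Z,X)\to Q(X)$ yields a map $z:Z\otimes Q(X)\to X$. Then $T_X\oplus(Z\otimes Q(X))\to X$ is an approximation with respect to $T\oplus Z$. Its kernel $K_X'$ is the middle term of $\eta=z^*\epsilon$.

The classes $\xi$ used above are exactly the $g_*\epsilon$ with $g\in\Hom(K_X,K)$. Hence the pushouts of $\eta$ to $K$ form the space $U_X$. If $\Phi X=\bigoplus Y_i$ with $Y_i\in\mathcal Y$, the same is true for $\eta'=\bigoplus\eta_{Y_i}\in\Ext^1(Z\otimes Q(X),K^r)$, where $r=\dim U_X$. Because $K_X$ and $K^r$ lie in $\add K$, each of $\eta,\eta'$ is a pushout of the other. So $(\eta,\eta')$ is conjugate under $\Aut(K_X\oplus K^r)$ to $(\eta,0)$ and to $(0,\eta')$. This gives
\[
K_X'\oplus K^r\simeq K_X\oplus\bigoplus_iN_{Y_i},
\]
whence $K'_X$ lies in $\add(K\oplus\bigoplus_{Y\in\mathcal Y}N_Y)$.
\end{proof}

\subsection{Division by a minimal ideal}

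Let $A$ be basic, tame and not semisimple. Choose a minimal two-sided ideal inside $\rad A$. It has the form $k\rho$, where $\rho\rad A=0=(\rad A)\rho$ and $\rho=\rho e$ for a primitive idempotent $e$. Put
\[
B=A/k\rho,\qquad P=Ae,\qquad Z=\rad P .
\]
Then $Z$ is a $B$-module containing $\rho$. For a $B$-module $X$ we define
\[
\Theta(X)=\{z(\rho)\mid z\in\Hom(Z,X)\}\subseteq X .
\]

\begin{lemma}\label{narrow}
The functor $\Theta$ is narrow.
\end{lemma}

\begin{proof}
We first show:
\begin{itemize}
\item[$(*)$] If $\mathcal V$ is an irreducible subvariety of a Grassmannian of subspaces of $\Theta(X)$, then some $\Aut(X)$-orbit meets $\mathcal V$ in dimension at least $\dim\mathcal V-2\dim X$.
\end{itemize}
After shrinking $\mathcal V$ we can choose a basis $v_1,\dots,v_m$ of $V\in\mathcal V$ that depends regularly on $V$. A fixed linear section lifts the $v_i$ to maps $z_i:Z\to X$. Let $M(V)$ be the pushout of the inclusion $Z^m\subseteq P^m$ along $(z_1,\dots,z_m):Z^m\to X$. It is an $A$-module on the space $X\oplus k^m$, and it depends regularly on $V$. Multiplication by $\rho$ on $M(V)$ has kernel $X$ and image $V$. Therefore an isomorphism $M(V)\to M(V')$ restricts to an automorphism of $X$ that maps $V$ to $V'$. Since $m\leq\dim X$, lemma \ref{param} gives $(*)$.

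Suppose $X$ is indecomposable and $\dim\Theta(X)\geq5$. As $\End(X)$ is local, $\Theta(X)$ has submodules $V_1\subset\dots\subset V_5$ with $\dim V_i=i$. Put $V_0=0$ and choose $e_i\in V_i\setminus V_{i-1}$. To five $n$-dimensional subspaces $W_i\subseteq k^{2n}$ we attach the subspace
\[
V=\bigoplus_ie_i\otimes W_i\quad\mbox{of}\quad\Theta(X)\otimes k^{2n}=\Theta(X^{2n}).
\]
Then $W_i$ is the image of $V\cap(V_i\otimes k^{2n})$ in $(V_i/V_{i-1})\otimes k^{2n}=k^{2n}$. An automorphism of $X^{2n}$ acts on these five quotients by one and the same element of $GL_{2n}$. So we have a variety of dimension $5n^2$ that meets each orbit in dimension at most $4n^2$. For large $n$ this contradicts $(*)$.

Suppose next that a subquotient of $\Theta$ is a direct sum of five non-zero functors. Choose a multiplicity-free module $X$ on which none of them vanishes. Since $\End(X)$ is basic, there are submodules $V'\subseteq V''\subseteq\Theta(X)$ such that $V''/V'$ is a direct sum of five one-dimensional modules. The group $\Aut(X^n)$ acts on $(V''/V')\otimes k^n$ through $GL_n^5$. The inverse images in $V''\otimes k^n$ of the $2n$-dimensional subspaces form a variety of dimension $6n^2$, in which the orbits have dimension at most $5n^2$. Again this contradicts $(*)$.
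\end{proof}

\begin{proof}[Proof of proposition \ref{good}]
By Morita equivalence we may assume that $A$ is basic. We construct by induction a good generator $T$ with $\rad A\in\add T$. For semisimple $A$ we take $T=A$. Otherwise we use the notation above, and we let $T_B$ be such a generator for $B$.

The module $Z/k\rho=\rad(Be)$ lies in $\add T_B$. So a map $Z\to X$ that kills $\rho$ factors through $\add T_B$. This means that the functor $Q$ of lemma \ref{enlarge} is a quotient of $\Theta$. Hence $T_B\oplus Z$ is a good generator for $B$. We put $T=T_B\oplus Z\oplus P$. Then $\add T$ contains $A$ and $\rad A$, because the indecomposable projective $A$-modules other than $P$ are projective $B$-modules.

Let $M$ be an $A$-module and $X=\{x\in M\mid\rho x=0\}$. This is the largest $B$-submodule of $M$, and $M/X\simeq(P/Z)^m$ for some $m$. Lift the projective cover of $M/X$ to a map $p:P^m\to M$, and let $q:T'\to X$ be an approximation with respect to $T_B\oplus Z$. The map $(q,p):T'\oplus P^m\to M$ is surjective. It is an approximation with respect to $T$, because $P$ is projective and all maps from $B$-modules to $M$ end in $X$. We have $p^{-1}(X)=Z^m$, and the restriction of $p$ to $Z^m$ factors through $q$. Thus the kernel of $(q,p)$ is isomorphic to $\ker q\oplus Z^m$, and $T$ is good.
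\end{proof}

\section{The number of selforthogonal families}\label{counting}

\subsection{Homomorphisms within a family}\label{homs}

Fix a family $F$ and a parameter $\lambda$. We write $M[n]=M_\lambda[n]$, $M=M[1]$ and $h=[M,M]-1$. Let $\OO$ be the local ring of $R$ at $\lambda$, with uniformizer $s=t-\lambda$. Put $L=F\otimes_R\OO\subseteq G$, so that $M[n]=L/s^nL$. We denote by $I(X,M[n])$ the space of those maps $X\to M[n]$ that lift to $L$. Descriptions of the following kind are known \cite{BDZZ}, and we include the short proof.

\begin{lemma}\label{hom}
\begin{enumerate}[a)]
\item $[M[a],M[b]]=abh+\min(a,b)$.
\item $[M_\lambda,M_\mu]=h$ for all $\mu\neq\lambda$.
\item $\Hom_A(M[a],L)$ is a free $\OO$-module of rank $ah$, and $I(M[a],M[b])$ has codimension $\min(a,b)$ in $\Hom(M[a],M[b])$.
\item For $N=M[n]$, the space $I(N,N)$ is a right ideal inside the radical of $\End(N)$, and $\End(N)=k[s]/(s^n)\oplus I(N,N)$.
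\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be indecomposable. By (\ref{mesh}), the number
\[
2[X,M[n]]-[X,M[n+1]]-[X,M[n-1]]
\]
is $1$ for $X\simeq M[n]$ and $0$ otherwise. Thus $[X,M[n]]=n[X,M]$ if $X$ is not in the tube of $M$, and $[M[a],M[b]]=b[M[a],M]-\max(b-a,0)$. The dual recursion gives $[M[a],M]=ah+1$, and a) follows.

A free presentation of $X$ yields a matrix $\phi$ over $R$ such that $\Hom_A(X,F\otimes_RY)=\ker(\phi\otimes Y)$ for all $R$-modules $Y$. We bring $\phi$ into Smith normal form over $\OO$. Then $\Hom_A(X,L)$ is free of rank $r(X)=\dim_{k(t)}\Hom_A(X,G)$, the space $I(X,M[n])$ is its reduction modulo $s^n$, and
\[
\Hom(X,M[n])/I(X,M[n])\simeq\bigoplus_i\OO/(s^{\min(a_i,n)}).
\]
Here the $s^{a_i}$ with $a_i\geq1$ are the non-trivial elementary divisors. In particular $r(X)=\lim_n[X,M[n]]/n$.

For $X=M[a]$, comparison with a) shows that $r(X)=ah$ and that $s^a$ is the only such divisor. This proves c). The number $r(X)$ does not depend on the chosen parameter. So for $\mu\neq\lambda$ we get $h=r(M_\lambda)=\lim_n[M_\lambda,M_\mu[n]]/n=[M_\lambda,M_\mu]$, which is b).

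Clearly $I(N,N)$ is a right ideal. It is proper, because $M[n+1]\to M[n]$ does not split. The $\OO$-module $\End(N)/I(N,N)$ is isomorphic to $\OO/(s^n)$. Its maximal submodule consists of classes of nilpotent maps, so it is generated by the identity. This gives d).
\end{proof}

\subsection{Orbits of resolutions}

Let $T$ be a generator, $T'\in\add T$ and $K'$ a module. The group $\Aut(K')\times\Aut(T')$ acts on the vector space $H=\Hom(K',T')$.

\begin{lemma}\label{orbit}
Let $f,f'\in H$ be monomorphisms whose cokernel maps $p:T'\to X$ and $p':T'\to X'$ are approximations. Then the orbit of $f$ in $H$ has codimension at most
\[
[X,X']^1+[X,X]-[X,X'].
\]
\end{lemma}

\begin{proof}
Consider the linear map
\[
\delta_{f,f'}:\End(K')\oplus\End(T')\to H,\qquad(a,b)\mapsto bf-f'a .
\]
The pairs in its kernel induce all maps $X\to X'$, since $p'$ is an approximation. The pairs inducing zero are the $(gf,f'g)$ with a unique $g\in\Hom(T',K')$. So the kernel has dimension $[X,X']+[T',K']$.

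To $g\in H$ we attach the pushout of $0\to K'\to T'\to X\to0$ along $p'g$. It splits iff $p'g$ factors through $f$. As $p'$ is an approximation, this happens iff $p'g=p'bf$ for some $b$, i.e.\ iff $g$ lies in the image of $\delta_{f,f'}$. Thus the cokernel of $\delta_{f,f'}$ embeds into $\Ext^1(X,X')$.

The stabilizer of $f$ is the group of units of the algebra $\ker\delta_{f,f}$. Hence the codimension of the orbit is the dimension of the cokernel of $\delta_{f,f}$. By the first paragraph it exceeds that of the cokernel of $\delta_{f,f'}$ by $[X,X]-[X,X']$.
\end{proof}

\subsection{The proof of theorem \ref{count}}\label{proofcount}

Let $T$ be a good generator, with kernels in $\add K$, and let $K$ have $\kappa$ non-isomorphic indecomposable summands. The \emph{type} of a module $X$ is the isomorphism class of the pair $(K',T')$, where $T'=T^{[T,X]}$ and $K'$ is the kernel of the evaluation map $T'\to X$. If $\dim X=m$, then $\dim K'\leq\dim T'\leq m(\dim T)^2$, and $T'$ is determined by $K'$ and $m$. So the modules of dimension $m$ have at most
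\[
\pi(m)=\bigl(m(\dim T)^2+1\bigr)^\kappa
\]
different types.

Let $F$ be a selforthogonal family of rank $m$. Choose a type $(K',T')$ that is shared by the $M_\lambda$ for an infinite set $\Lambda$ of parameters, and let $f_\lambda\in H=\Hom(K',T')$ be the corresponding monomorphisms. For almost all $\lambda\in\Lambda$ there is a $\mu\in\Lambda$ with $\mu\neq\lambda$ and $[M_\lambda,M_\mu]^1=0$. By lemma \ref{orbit} and lemma \ref{hom} b), the orbit of $f_\lambda$ then has codimension at most one. These orbits are pairwise different, and a proper closed subset of $H$ contains only finitely many orbits of codimension at most one. Therefore the constructible set
\[
H_F=\{f\in H\mid f\mbox{ is injective and its cokernel is isomorphic to some }M_\lambda\}
\]
is dense in $H$.

Suppose the same type was chosen for a second selforthogonal family $F'$. Then $H_{F'}$ contains a dense open set. This set meets almost all of the orbits of the $f_\lambda$, so $F$ and $F'$ are equivalent. Thus there are at most $\pi(m)$ inequivalent selforthogonal families of rank $m$.

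Now assume that all families are selforthogonal, and fix $d$. By (\ref{mesh}), the module $M_\lambda$ determines all $M_\lambda[n]$ up to isomorphism. So the families in theorem \ref{CB} can be taken pairwise inequivalent, with ranks dividing $d$. For fixed $n$, the $M_\lambda[n]$ are the fibres of the single bimodule $F\otimes_RR[z]/(z^n)$, where $R$ maps to $R[z]/(z^n)$ by $t\mapsto t+z$. We conclude that $\mu_A(d)\leq\sum_{m\mid d}\pi(m)\leq d\,\pi(d)$. \hfill$\square$

\section{Degenerations to the modules in a tube}\label{tubes}

In the first two subsections we keep the notation of section \ref{homs}, and we put $m=\dim M$ and $N=M[n]$.

\begin{lemma}\label{ext}
If the family is not selforthogonal, then $[M_\mu[a],M_\nu[b]]^1\geq ab$ for all $\mu,\nu,a,b$.
\end{lemma}

\begin{proof}
The modules $F\otimes_RR/\prod_{i=1}^a(t-\mu_i)$ are parametrized by an irreducible variety. They include $M_\mu[a]$, and the general one is $\bigoplus_iM_{\mu_i}$. The same applies to $M_\nu[b]$. The inequality holds for the general pair, and $[-,-]^1$ is upper semicontinuous.
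\end{proof}

\subsection{Long chains}

\begin{lemma}\label{socle}
For every non-zero $\zeta\in\Ext^1(M,N)$ we have $E_\zeta\leq M[n+1]$.
\end{lemma}

\begin{proof}
Let $\zeta_0\neq0$ be the class of $0\to N\to M[n+1]\to M\to0$. The maps in $I(N,M)$ lift to $M[n+1]$, so $\zeta_0$ vanishes on $I(N,M)$ under the pairing. Choose a non-zero $\zeta'=u\zeta$ that is annihilated by the radical of $\End(N)$. Each map in $I(N,M)$ is the composition of a map in $I(N,N)\subseteq\rad\End(N)$ with the projection $N\to M$. So $\zeta'$ vanishes on $I(N,M)$ too. This subspace has codimension one by lemma \ref{hom} c). Hence $\zeta'$ is a scalar multiple of $\zeta_0$, and (\ref{act}) applies.
\end{proof}

\begin{proposition}\label{chain}
Suppose the family is not selforthogonal, and put $c=[M,M]+[M,M]^1$. For each $n\geq2$ there is a chain of proper degenerations of length at least $n/c-1$ that ends in $M[n+1]$.
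\end{proposition}

\begin{proof}
The endomorphism $s$ of $N$ is the composition of the projection $N\to M[n-1]$, whose kernel is $M$, and the inclusion $M[n-1]\to N$, whose cokernel is $M$. By the long exact sequences, the kernel of the nilpotent operator $s_*$ on $\Ext^1(M,N)$ has dimension at most $c$. By lemma \ref{ext} this space has dimension at least $n$. So there are a class $\zeta$ and an integer $l\geq n/c-1$ with $s_*^l\zeta\neq0$.

Let $E_j$ be the middle term of $s_*^j\zeta$. By (\ref{push}) and lemma \ref{socle} we have
\[
E_0\leq E_1\leq\dots\leq E_l\leq M[n+1].
\]
Let $D_j$ be the space of all pushouts of $s_*^j\zeta$ along endomorphisms of $N$. The long exact sequence for $\Hom(-,N)$ gives $[E_j,N]=[M\oplus N,N]-\dim D_j$. For $j<l$, the module $D_{j+1}$ lies in the radical of the non-zero module $D_j$. Thus $[E_j,N]<[E_{j+1},N]$, and the first $l$ degenerations are proper.
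\end{proof}

\subsection{Large codimensions}

Lemma \ref{socle} only deals with extensions of the small module $M$. To get a quadratic codimension we need extensions of $N$ by $N$, and here we use the generic module $G$.

\begin{lemma}\label{generic}
Suppose the family is not selforthogonal. Then there is a subspace $W\subseteq\Ext^1(N,N)$ of dimension at least $n^2$ such that $E_\zeta\leq M[2n]$ for all $\zeta$ outside a hyperplane of $W$.
\end{lemma}

\begin{proof}
Choose a map $N\to P'$ to a projective through which all maps from $N$ to projectives factor. Then $\sHom(N,Y)$ is the cokernel of $\Hom(P',Y)\to\Hom(N,Y)$ for each $Y$. Put $\mathbf H=\Hom_A(N,G)$, and let $\mathbf P$ be the image of $\Hom_A(P',G)$ in $\mathbf H$. Both are left modules over $\End_A(G)$, hence over $k(t)$. For general $\mu$, lemma \ref{ext} gives
\[
r:=\dim_{k(t)}\mathbf H/\mathbf P=\dim\sHom(N,M_\mu)=[M_\mu,N]^1\geq n .
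\]
Put $\mathcal H=\Hom_A(N,L)$ and $\mathcal P=\mathcal H\cap\mathbf P$. Then $\mathcal H/\mathcal P$ is an $\OO$-lattice of rank $r$ in $\mathbf H/\mathbf P$. We denote reduction modulo $s^n$ by a bar. Thus $\overline{\mathcal H}=I(N,N)=:I$, and $I/\overline{\mathcal P}$ is free of rank $r$ over $\OO/(s^n)$. Every map $P'\to N$ lifts to $L$, so $\overline{\mathcal P}$ contains all endomorphisms of $N$ that factor through a projective. Therefore
\[
W=\{\zeta\in\Ext^1(N,N)\mid\langle\zeta,\overline{\mathcal P}\rangle=0\}
\]
is the dual space of $\End(N)/\overline{\mathcal P}$, and $\dim W\geq nr\geq n^2$.

The radical $J$ of $\End_A(G)$ is a nilpotent ideal. So the elements of $\mathbf H/\mathbf P$ annihilated by $J$ form a non-zero $k(t)$-subspace. Hence there is a $w\in\mathcal H$ with $Jw\subseteq\mathbf P$ whose class belongs to a basis of $\mathcal H/\mathcal P$. We claim that $u=\overline w\in\End(N)$ satisfies
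\begin{equation}\label{u}
s^{n-1}u\notin\overline{\mathcal P}\qquad\mbox{and}\qquad Iu\subseteq\overline{\mathcal P}.
\end{equation}

The first statement is clear. For the second, identify $M[a]$ with $s^{-a}L/L$, so that $G/L$ is the union of the $M[a]$. Then $u$ is the map $s^{-n}w$ taken modulo $L$. By lemma \ref{hom} c) we have $\dim_{k(t)}\Hom_A(M[a],G)=ah$ for all $a$. The restriction $\Hom_A(M[a+1],G)\to\Hom_A(M[a],G)$ has kernel $\Hom_A(M,G)$, so it is surjective. Consequently, each $y\in\mathcal H$ extends to a map $G/L\to G$. This defines an endomorphism $\theta$ of $G$ that kills $L$ and therefore lies in $J$. We obtain $yu=\theta s^{-n}w\in Jw\subseteq\mathbf P$. Thus $yu\in\mathcal P$ and $\overline yu\in\overline{\mathcal P}$, which proves (\ref{u}).

By (\ref{u}), the linear form $\zeta\mapsto\langle\zeta,s^{n-1}u\rangle$ on $W$ is not zero. Take a $\zeta\in W$ outside its kernel. For $g\in k[s]/(s^n)$, the class $(gu)\zeta$ is the linear form $f\mapsto\langle\zeta,fgu\rangle$ on $\End(N)$. It vanishes on $I$, because $Igu\subseteq Iu\subseteq\overline{\mathcal P}$. By the choice of $\zeta$, the bilinear form $(f,g)\mapsto\langle\zeta,fgu\rangle$ on $k[s]/(s^n)$ is non-degenerate. In view of lemma \ref{hom} d), every class that vanishes on $I$ is therefore of the form $(gu)\zeta$. The class of
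\[
0\to N\to M[2n]\to N\to0
\]
vanishes on $I$, since the maps in $I$ lift to $M[2n]$. Now (\ref{act}) gives $E_\zeta\leq M[2n]$.
\end{proof}

\begin{proposition}\label{codim}
Suppose $A$ is tame and the family is not selforthogonal. For each $n$ there is a degeneration $E\leq M[2n]$ with
\[
\Codim(M[2n],E)\geq n^2-2n(m+1).
\]
\end{proposition}

\begin{proof}
Put $D=2nm$. Lift the space $W$ of lemma \ref{generic} linearly to a space of cocycles. This gives a morphism $\varphi:W\to\Mod_A^D$ with $\varphi(\zeta)\simeq E_\zeta$. Consider
\[
\psi:GL_D\times W\to\Mod_A^D,\qquad(g,\zeta)\mapsto g\cdot\varphi(\zeta).
\]
A non-split extension has $[E_\zeta,N]<[N\oplus N,N]$. So the fibre of $\psi$ over $\varphi(0)$ is $\Aut(N\oplus N)\times\{0\}$, which has dimension $4[N,N]$. By semicontinuity of the fibre dimension and by equivariance, there is a dense open $W'\subseteq W$ such that all fibres of $\psi$ on $GL_D\times W'$ have dimension at most $4[N,N]$. We may assume that $W'$ avoids the hyperplane of lemma \ref{generic}.

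By lemma \ref{param} there is a $\zeta\in W'$ such that $S=\{\zeta'\in W'\mid E_{\zeta'}\simeq E_\zeta\}$ has dimension at least $n^2-D$. Put $E=E_\zeta$. The fibre over $\varphi(\zeta)$ in $GL_D\times W'$ projects onto $S$, and the fibres of this projection are cosets of $\Aut(E)$. Hence
\[
[E,E]\leq4[N,N]-n^2+D .
\]
By lemma \ref{hom} a) we have $[M[2n],M[2n]]=4[N,N]-2n$, and the claim follows.
\end{proof}

\subsection{The proof of theorem \ref{main}}

Suppose first that $A$ is tame, but not of polynomial growth. By theorem \ref{count} there is a family that is not selforthogonal. Let $m$ be its rank. Part a) follows from proposition \ref{chain} with $n=\lfloor d/m\rfloor-1$, and part b) from proposition \ref{codim} with $n=\lfloor d/2m\rfloor$.

The string algebra $C=k[x,y]/(xy,x^3,y^3)$ is tame, and its one-parameter families are given by the bands \cite{BR}. For a prime $p$, the primitive cyclic words of length $p$ in the two blocks $x^2y^{-1}$ and $xy^{-2}$ give $(2^p-2)/p$ bands of dimension $3p$. So $C$ is not of polynomial growth, and the theorem holds for $C$.

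Now let $A$ be wild. Since $C$ is a quotient of $k\langle x,y\rangle$, there is a functor $\Psi$ from $C$-modules to $A$-modules that preserves indecomposability and non-isomorphy and is given by a bimodule of finite rank $q$. It induces morphisms $\varphi:\Mod_C^d\to\Mod_A^{qd}$ that map orbits into orbits. So $\Psi$ preserves proper degenerations, and a) holds for $A$. For b) it remains to check that $X<Y$ implies
\[
\Codim(Y,X)\leq c':=\Codim(\Psi Y,\Psi X).
\]

Let $\mathcal Z$ be the orbit closure of $\Psi X$. There are $c'$ regular functions on $\mathcal Z$ whose zero set has the orbit closure of $\Psi Y$ as an irreducible component. So there is an open subset of $\mathcal Z$ that meets the orbit of $\Psi Y$ and on which the zero set coincides with this orbit. After a translation we may assume that this open set contains $\varphi(y)$ for a point $y$ in the orbit of $Y$. We pull the functions back to the orbit closure of $X$. Near $y$ their zero set is the orbit of $Y$, because $\Psi$ preserves non-isomorphy. Krull's principal ideal theorem gives the inequality. \hfill$\square$

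\section{Concluding remarks}\label{remarks}

\subsection{Selfextensions}

By Voigt's lemma \cite{Gabriel}, each degeneration $M\leq N$ satisfies $\Codim(N,M)\leq[N,N]^1$. So theorem \ref{main} b) contains a homological criterion: if $[N,N]^1=o((\dim N)^2)$ as $N$ runs through the indecomposables, then $A$ is tame of polynomial growth.

\subsection{Irreducible components}

The types of section \ref{proofcount} also bound the number of irreducible components of module varieties. Given a type $(K',T')$, consider the pairs $(f,p)$, where $f:K'\to T'$ is a monomorphism and $p:T'\to k^d$ is a linear surjection whose kernel is the image of $f$. They form a $GL_d$-bundle over an open subset of a vector space. Its image in $\Mod_A^d$ is irreducible and contains all modules of the given type. Hence, for tame $A$, the variety $\Mod_A^d$ has at most $\pi(d)$ irreducible components, even if $\mu_A$ grows exponentially.

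\subsection{Long chains over a domestic algebra}

Theorem \ref{main} a) has no converse. Let $k$ have characteristic $2$, and let $A=k[x,y]/(x^2,y^2)$ be the group algebra of the Klein four group. It is domestic and selfinjective. The band module $M=A/(x+y)A$ belongs to a family, and there is an exact sequence $0\to M\to A\to M\to0$. Its pushout along $M\subseteq M[n]$ does not split and has middle term $A\oplus M[n-1]$. Lemma \ref{socle} holds for every family, and it gives $A\oplus M[n-1]<M[n+1]$. So we get the chain
\[
A^n<A^{n-1}\oplus M[2]<\dots<A\oplus M[2n-2]<M[2n].
\]

\subsection{Chains of indecomposables}\label{open}

The hypothesis of Skowro\'nski and Zwara only bounds the chains all of whose members are indecomposable. We do not know whether this already implies polynomial growth for every algebra. By theorem \ref{count}, a counterexample would have a family that is not selforthogonal, and propositions \ref{chain} and \ref{codim} would apply to it. But our construction gives no control over the decomposition of the middle terms $E_\zeta$.

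\end{document}
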